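\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}

\newcommand\cA{{\mathcal A}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}

\newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\val{\operatorname{val}}

\title{Log-concavity of tensor products for almost all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$, $\mu$ be dominant weights of a complex semisimple
group, with integral midpoint $\kappa$. We show that
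$V(\lambda)\otimes V(\mu)$ embeds into $V(\kappa)\otimes V(\kappa)$
when $\kappa$ is large and the distance from $\lambda-\mu$ to the
root hyperplanes is comparable to $|\kappa|$. So Okounkov's
log-concavity inequality holds for almost all pairs of weights, in
every type. We also obtain a version for any number of factors.
The main ingredient is a lattice property of the symmetric faces
of the tensor cone.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple algebraic group over $\bC$,
and let $V(\lambda)$ be its simple module with highest weight
$\lambda$. Take two dominant weights $\lambda$, $\mu$ whose midpoint
$\kappa=(\lambda+\mu)/2$ is again a weight. Is there an embedding of
$G$-modules
\begin{equation}\label{ok}
V(\lambda)\otimes V(\mu) \hookrightarrow V(\kappa)\otimes V(\kappa)\ ?
\end{equation}

\medskip

For the general linear group, this question is due to Okounkov
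(\cite{Ok97}, \cite[Sec.~2]{Ok03}), who proved the corresponding
inequality for weight multiplicities. He observed that (\ref{ok})
would follow if the Littlewood--Richardson coefficients were
log-concave functions of the three weights. They are not, by
\cite{CDW07}; but Lam, Postnikov and Pylyavskyy proved (\ref{ok}) in
type $A$ by another method \cite{LPP07}. They also proposed a more
general inequality, recorded in \cite{DP07} and recently established
by Speyer \cite{Sp26}.

\medskip

Chari, Fourier and Sagaki extended the problem to all types in
\cite{CFS14}. Their conjecture for two factors predicts that
$V(\lambda)\otimes V(\mu)$ embeds into $V(\lambda')\otimes V(\mu')$
whenever $\lambda+\mu=\lambda'+\mu'$ and
$|\langle\lambda'-\mu',\alpha^\vee\rangle|\le
|\langle\lambda-\mu,\alpha^\vee\rangle|$
for every root $\alpha$; this contains (\ref{ok}). They proved the
resulting inequality of dimensions, and the conjecture itself in type
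$A_2$ and for multiples of a minuscule weight. Fusion products have
given further results in rank two \cite{BK22} and in types $A$ and $C$
\cite{DF26}. For the groups of type $F_4$, $E_6$, $E_7$ and $E_8$,
the embedding (\ref{ok}) seems to be known only for special families
of weights.

\medskip

In this article we prove (\ref{ok}) for almost all pairs of weights,
by an argument which does not depend on the type. Fix a Euclidean norm
on the space of weights, invariant under the Weyl group. The simplest
case of our result reads as follows.

\begin{theorem}\label{main}
For any $\varepsilon>0$, there exists $N=N(G,\varepsilon)$ such that
the embedding {\rm (\ref{ok})} exists for all dominant weights
$\lambda$, $\mu$, $\kappa$ satisfying $\lambda+\mu=2\kappa$,
$|\kappa|\ge N$, and
$$
|\langle\lambda-\mu,\alpha^\vee\rangle|\ge\varepsilon\,|\kappa|
\quad\text{for every root }\alpha.
$$
\end{theorem}

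It follows that the pairs for which (\ref{ok}) fails, if there are any,
have density zero. It also follows that (\ref{ok}) holds for all large
multiples of any pair such that $\lambda-\mu$ is regular.

\medskip

Let us describe the proof. The multiplicities in question form the
Hilbert function $h$ of the graded algebra
$$
R=\bigoplus_{\lambda,\mu,\nu}
\big(V(\lambda)\otimes V(\mu)\otimes V(\nu)\big)^G.
$$
The degrees of $R$ span a polyhedral cone $\Gamma$, the tensor cone.
Okounkov showed that the leading term of $h$ is log-concave
\cite[Sec.~3]{Ok03}, and this term is symmetric in $\lambda$ and $\mu$.
But we need the exact inequality
$h(\lambda,\mu,\nu)\le h(\kappa,\kappa,\nu)$ for every $\nu$. The
leading term does not yield it near the boundary of $\Gamma$, nor in
the regions where that term is constant in the direction
$(\lambda-\mu,\mu-\lambda,0)$. In fact, symmetry and convexity cannot
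suffice: the Hilbert function of a polynomial ring on two generators of
degrees $(2,0)$ and $(0,2)$ is symmetric, and takes the value $1$ at
$(4n+2,0)$ and the value $0$ at $(2n+1,2n+1)$.

\medskip

We reduce both difficulties to one question about a face $\Phi$ of
$\Gamma$ which is stable under the exchange of $\lambda$ and $\mu$:
do the degrees of $R$ which lie in $\Phi$ generate a lattice containing
all the vectors $(\omega,-\omega,0)$? Near the boundary, $\Phi$ is the
face that we approach. In a region where the leading term is constant,
$\Phi$ is spanned by the degrees of certain irreducible invariants
which divide all invariants having degree in that region. A positive
answer then allows us to map one multiplicity space injectively into
the other, by multiplying with a Laurent monomial in these irreducible
invariants.

\medskip

The answer is positive when $\lambda-\mu$ is regular. To see this, we
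turn a symmetric equation of $\Phi$ into a one-parameter subgroup of
$G$ fixing a triple of flags. The first two flags are then conjugate
under the centralizer $L$ of this subgroup, and we show that the
isotropy group of the triple is central in $L$. The method of studying
a face through a one-parameter subgroup and a component of its fixed
point set comes from work of Brion \cite{Br99}, Ressayre \cite{Re10}
and Roth \cite{Ro11}.

\medskip

Section 1 deals with Hilbert functions of arbitrary factorial graded
algebras, and Section 2 with the symmetric faces of tensor cones.
In Section 3 we prove a stronger form of Theorem \ref{main}: there are
any number of factors, and the midpoint is replaced with an approximate
average of the weights by a positive doubly stochastic matrix. For
three or more factors, this appears to be new in type $A$ as well.

\medskip

Our results fall short of a full answer to the initial question. The
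constant $N$ is not effective, and we say nothing about the pairs for
which $\lambda-\mu$ is close to a root hyperplane. We return to these
limitations in 3.3.

\section{Hilbert functions of factorial graded algebras}

\subsection{}

Throughout this section, $R=\bigoplus_{x\in M}R_x$ is a finitely
generated factorial $\bC$-algebra, graded by a lattice $M$. The prime
factors of a homogeneous element are homogeneous, so we may fix
generators $f_1,\ldots,f_m$ which are pairwise non-associate homogeneous
primes. We assume that their degrees $a_1,\ldots,a_m$ lie in an open
half-space of $M_\bR$. Then $R_0=\bC$, the units of $R$ are constant,
and $h(x):=\dim R_x$ is finite. Let $\Gamma\subseteq M_\bR$ be the
convex cone generated by the $a_j$.

Let $\Phi$ be a face of $\Gamma$, possibly $\Gamma$ itself. We write
$\Phi^\circ$ for its relative interior, and $M_\Phi$ for the subgroup
of $M$ generated by those $a_j$ which lie in $\Phi$. By an
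{\it equation} of $\Phi$ we mean a linear form $\varphi:M\to\bZ$ which
is non-negative on $\Gamma$ and vanishes there exactly on $\Phi$.
A monomial in the $f_j$ whose degree is killed by $\varphi$ involves
only generators with degrees in $\Phi$. Hence these generators generate
the subalgebra
$$
R_\Phi:=\bigoplus_{x\in M\cap\Phi}R_x=\bigoplus_{x\in M_\Phi}R_x .
$$

We shall consider sequences $(x_n)$ in $M$ together with a sequence of
positive real numbers $\ell_n\to\infty$. The notation
$x_n\sim\ell_n b$ means that $x_n/\ell_n$ converges to $b\in M_\bR$.

The following lemma is a standard form of Okounkov's log-concavity in
the classical limit.

\begin{lemma}\label{vol}
There exist an integer $d\ge 0$ and a function
$v=v_\Phi:\Phi^\circ\to\bR_{>0}$, continuous, log-concave and
homogeneous of degree $d$, such that $h(x_n)/\ell_n^d\to v(b)$ whenever
$x_n\in M_\Phi$ and $x_n\sim\ell_n b$ with $b\in\Phi^\circ$.
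\end{lemma}

\begin{proof}
A complete flag of subvarieties of $\Spec R_\Phi$, nonsingular at a
common point, defines a valuation $\val$ with values in some $\bZ^e$.
The pairs $(x,\val(f))$, where $x\in M_\Phi$ and $0\ne f\in R_x$, form
a semigroup $\Sigma$ with exactly $h(x)$ elements over $x$. Moreover,
$|\val(f)|$ is bounded by a constant multiple of $|x|$; see
\cite[Sec.~1]{LM09}. So the closed convex cone $C$ generated by
$\Sigma$ maps properly onto $\Phi$. The group $\widehat M$ generated by
$\Sigma$ maps onto $M_\Phi$; let $d$ be the rank of the kernel. Let
$v(b)$ be the volume of the fiber of $C$ over $b$, normalized by this
kernel.

By \cite[Thm.~1.6]{KK12}, if a closed convex subcone of $C$ meets the
relative boundary of $C$ only at the origin, then $\Sigma$ contains all
but finitely many points of $\widehat M$ in this subcone. Counting the
points of $\widehat M$ over $x_n$ in $C$, and in such subcones, gives
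the stated limit. The log-concavity, and hence the continuity, follow
from the Brunn--Minkowski inequality.
\end{proof}

\subsection{}

The function $v_\Phi$ also controls the degrees which approach $\Phi$
without lying on it. Their distance to $\Phi$ need not be bounded.

\begin{lemma}\label{comp}
Let $x_n\sim\ell_n b$ and $x'_n\sim\ell_n b'$, where
$b,b'\in\Phi^\circ$ and $x_n-x'_n\in M_\Phi$ for all $n$.
If $v(b)<v(b')$, then $h(x_n)\le h(x'_n)$ for all large $n$.
\end{lemma}

\begin{proof}
Put $A:=R_\Phi$, with fraction field $K$, and let $z_1,\ldots,z_s$ be
the generators of $R$ whose degrees lie outside $\Phi$. They generate
the $K$-algebra $R\otimes_A K\supseteq R$. Choose a Gr\"obner basis of
their ideal of relations for the lexicographic order. The standard
monomials $z^q$ form a basis of $R\otimes_A K$, so they span a free
graded $A$-submodule $F$ of $R$.

Give the variables rapidly decreasing positive integer weights, so that
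in each element of the Gr\"obner basis the leading monomial has
strictly larger weight than the others. Denote by $w(p)$ the weight of
$z^p$. After clearing denominators and taking a suitable homogeneous
component, each of these finitely many relations takes the form
$$
g\,z^{p}\in\sum_{w(q)<w(p)}A\,z^q,
$$
where $z^p$ is the leading monomial and $g\in A$ is homogeneous and
nonzero. Taking a product, we may use the same $g$ for all of them.
By induction on the weight, we then have $g^{w(p)}z^p\in F$ for every
monomial $z^p$.

Let $\varphi$ be an equation of $\Phi$. It is positive on the degrees
of $z_1,\ldots,z_s$, and $\varphi(x_n)=o(\ell_n)$. Hence there are only
finitely many monomials $z^p$ with $\deg z^p\equiv x_n \pmod{M_\Phi}$,
and their weights are bounded by an integer $k_n=o(\ell_n)$. Let $E_n$
be the set of exponents of the standard ones. Since
$g^{k_n}R_{x_n}\subseteq F\subseteq R$, we obtain
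$$
h(x_n)\le\sum_{q\in E_n}h(x_n+k_n\deg g-\deg z^q),\qquad
h(x'_n)\ge\sum_{q\in E_n}h(x'_n-\deg z^q).
$$
All arguments on the right-hand sides lie in $M_\Phi$, and they differ
from $x_n$, resp.~$x'_n$, by $o(\ell_n)$ uniformly in $q$. By Lemma
\ref{vol}, applied to arbitrary choices of $q_n\in E_n$, the terms of
these two sums are $(v(b)+o(1))\ell_n^d$ and $(v(b')+o(1))\ell_n^d$,
uniformly in $q$. So the sums can be compared term by term when $n$ is
large.
\end{proof}

\subsection{}

A second way of comparing values of $h$ uses the common factors of the
elements of $R_x$. Define $\pi:\bR^m\to M_\bR$ by
$\pi(p)=\sum p_ja_j$. For $b\in\Gamma$, the set
$$
\Pi(b):=\{p\in\bR^m_{\ge 0}~\vert~\pi(p)=b\}
$$
is a nonempty polytope. Put
$$
m_j(b):=\min_{p\in\Pi(b)}p_j,\qquad
J(b):=\{j~\vert~m_j(b)>0\}.
$$
Each $m_j$ is a convex function on $\Gamma$. We denote by $\Psi(b)$ the
cone generated by the $a_j$ with $j\in J(b)$.

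\begin{lemma}\label{fix}
Let $b\in\Gamma$ and $J=J(b)$. Then:

\noindent
(i) Any $p\in\bR^m$ such that $\pi(p)=b$ and $p_i\ge 0$ for all
$i\notin J$ lies in $\Pi(b)$.

\noindent
(ii) $\Psi(b)$ is a face of $\Gamma$, and $M_{\Psi(b)}$ is generated by
the $a_j$, $j\in J$.

\noindent
(iii) If $x'_n\sim\ell_n b$ and $x_n-x'_n\in M_{\Psi(b)}$ for all $n$,
then $h(x_n)\le h(x'_n)$ for all large $n$.
\end{lemma}

\begin{proof}
(i) Join a point of $\Pi(b)$ to $p$ by a segment. The coordinates
indexed by $i\notin J$ are non-negative along it. If $p\notin\Pi(b)$,
then the last point of this segment in $\Pi(b)$ has a vanishing
coordinate indexed by some $j\in J$. This contradicts $m_j(b)>0$.

As $\Pi(b)$ is bounded, (i) has the following consequence:
\begin{equation}\label{rec}
\text{if }\pi(q)=0\text{ and }q_i\ge 0\text{ for all }i\notin J,
\text{ then }q=0.
\end{equation}

(ii) By (\ref{rec}), any $p\in\bR^m_{\ge 0}$ with $\pi(p)\in\Psi(b)$ is
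supported on $J$. Thus, $\Psi(b)$ is a face, and it contains no $a_i$
with $i\notin J$.

(iii) Let $R'$ be obtained from $R$ by inverting the $f_j$, $j\in J$.
By (ii), multiplication by a Laurent monomial in these elements embeds
$R_{x_n}$ into $R'_{x'_n}$. So it is enough to show that
$R'_{x'_n}=R_{x'_n}$ for large $n$. Otherwise, for infinitely many $n$
there exists $p^{(n)}\in\bZ^m$ such that $\pi(p^{(n)})=x'_n$, the
coordinates outside $J$ are non-negative, and some coordinate in $J$ is
negative. The sequence $p^{(n)}/\ell_n$ is bounded, for otherwise a
limit point of $p^{(n)}/|p^{(n)}|$ would violate (\ref{rec}). Any limit
point $p$ of $p^{(n)}/\ell_n$ lies in $\Pi(b)$ by (i), and satisfies
$p_j\le 0$ for some $j\in J$. This is a contradiction.
\end{proof}

\subsection{}

The next result shows that common factors account for every direction
in which $v$ is constant.

\begin{proposition}\label{flat}
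Let $I\subset\Phi^\circ$ be an open segment with direction $y$, on which
$v_\Phi$ is constant. Then $J(b)$ is independent of $b\in I$, and $y$
lies in the linear span of $\Psi(b)$.
\end{proposition}

\begin{proof}
The torus $\bT$ with character group $M$ acts on $Z:=\Spec R$. For
$b\in\Gamma$, let $Z^{ss}(b)$ be the set of those $z\in Z$ such that $b$
lies in the cone generated by the $a_j$ with $f_j(z)\neq 0$. There is a
rational fan with support $\Gamma$ such that $Z^{ss}(b)$ is constant on
the relative interior of each cone \cite[Sec.~2]{BH06}. This fan cuts
$I$ into finitely many points and open segments. Let $I'$ be one of the
latter; it lies in the relative interior
$\tau^\circ\subseteq\Phi^\circ$ of a cone $\tau$. Let $Z^{ss}$ be the
corresponding open subset, and $\rho:Z^{ss}\to Y$ its good quotient by
$\bT$. Then $Y=\Proj\bigoplus_{n\ge 0}R_{nx}$ for any
$x\in M\cap\tau^\circ$; it is a normal projective variety.

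At a general point of the prime divisor $(f_j=0)$, all the other
generators are nonzero. So this divisor misses $Z^{ss}(b)$ exactly when
$j\in J(b)$. Every other prime divisor meets $Z^{ss}(b)$. It follows
that $J(b)=:J$ is constant on $\tau^\circ$, and that $\cO(Z^{ss})$ is
obtained from $R$ by inverting the $f_j$, $j\in J$. By Lemma
\ref{fix} (i), we have $\cO(Z^{ss})_x=R_x$ for $x\in M\cap\tau^\circ$.

Write $\rho_*\cO_{Z^{ss}}=\bigoplus_{x\in M}\cA_x$. Those $x$ for which
the $\cO_Y$-module $\cA_x$ is locally generated by an invertible
function form a subgroup $M'$ of $M$, and $x\mapsto\cA_x$ is a
homomorphism $M'\to\Pic(Y)$. Any rational point of $\tau^\circ$ has a
positive multiple $x\in M'$ with $\cA_x$ ample. We thus obtain a linear
map $D:M'_\bR\to N^1(Y)_\bR$ which sends $\tau^\circ$ into the ample
cone. Since $H^0(Y,\cA_x)=R_x$ for $x\in M'\cap\tau^\circ$, Lemma
\ref{vol} yields $d=\dim Y$ and
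$$
v(b)=D(b)^d/d!\qquad(b\in\tau^\circ),
$$
first for rational $b$ and then by continuity.

We claim that $D(y)=0$. This is clear if $d=0$. If $d\ge 1$, then two
ample real classes $H$, $H'$ satisfy
$((H+H')^d)^{1/d}=(H^d)^{1/d}+(H'^d)^{1/d}$ only if they are
proportional \cite[Thm.~D, Cor.~E]{BFJ09}. This equality holds for the
images of any two points of $I'$, since $v$ is constant there. These
images have the same volume, so they are equal, as claimed.

Hence $y$ is a real linear combination of elements $x\in M'$ such that
$\cA_x$ is numerically trivial. Some positive power of such a line
bundle lies in $\Pic^0(Y)$ \cite[Thm.~9.6.3]{Kl05}. Now $\rho^*$ embeds
$\Pic(Y)$ into the group of $\bT$-linearized line bundles on $Z^{ss}$,
which is a quotient of $M$ because $R$ is factorial. So $\Pic^0(Y)$ is
countable, and therefore trivial. Thus, $\cO(Z^{ss})$ contains a unit
whose degree is a positive multiple of $x$. The units of this ring are
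scalar multiples of Laurent monomials in the $f_j$, $j\in J$. We
conclude that $y=\pi(q)$ for some $q\in\bR^m$ supported on $J$.

It remains to compare the different segments $I'$. By Lemma
\ref{fix} (i), we have $\Pi(b+ty)=\Pi(b)+tq$ whenever $b$ and $b+ty$ lie
in $I'$. So the function
$$
b\mapsto b-\sum_{j=1}^m m_j(b)\,a_j
$$
is constant on $I'$. The $m_j$ are convex, hence continuous on $I$; so
this function is constant on the whole of $I$. Applying a linear form
which is positive on all the $a_j$, we see that a positive combination
of the convex functions $m_j$ is affine on $I$. Therefore each $m_j$ is
affine on $I$. Being non-negative, it is either identically zero or
everywhere positive on this open segment.
\end{proof}

\section{Symmetric faces of tensor cones}

\subsection{}

We return to the group $G$. Choose a Borel subgroup $B$ with unipotent
radical $U$, and a maximal torus $T\subset B$ with Weyl group $W$ and
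character group $\Lambda$. We declare the roots of $B$ to be negative.
For $\omega\in\Lambda$, let $\cL(\omega)$ be the $G$-linearized line
bundle on $G/B$ such that $T$ acts with weight $w\omega$ on the fiber
at $wB$. Its space of sections is $V(\omega)$ if $\omega$ is dominant,
and is zero otherwise.

Fix an integer $k\ge 2$ and put $M:=\Lambda^{k+1}$. Each
$x=(\lambda_1,\ldots,\lambda_k,\nu)\in M$ defines a line bundle
$\cL(x)$ on $(G/B)^{k+1}$. We consider the algebra
$$
R:=\bigoplus_{x\in M}H^0\big((G/B)^{k+1},\cL(x)\big)^G
=\bC[G^{k+1}]^{G\times U^{k+1}}.
$$
For dominant $x$, the number $h(x)$ is the multiplicity of $V(\nu)^*$
in $V(\lambda_1)\otimes\cdots\otimes V(\lambda_k)$. The algebra $R$ is
finitely generated. It is factorial, since $\bC[G^{k+1}]$ is factorial
and $G\times U^{k+1}$ is connected and has no nontrivial character; see
\cite[Sec.~3]{PV94} for these facts. Its degrees are dominant and
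$R_0=\bC$, so that Section 1 applies.

The symmetric group $S_k$ acts on $R$ and on $M$ by permuting the first
$k$ factors. We choose the generators $f_j$ so that they are permuted by
$S_k$ up to scalars. A face of $\Gamma$ will be called {\it symmetric}
if it is stable under $S_k$. Let
$$
M_0:=\{(\omega_1,\ldots,\omega_k,0)\in M~\vert~
\omega_1+\cdots+\omega_k=0\}.
$$
We call $(\eta_1,\ldots,\eta_k,0)\in(M_0)_\bR$ {\it regular} if no
coroot is orthogonal to all of $\eta_1,\ldots,\eta_k$.

\medskip

\noindent
{\it Examples.} We take $k=2$.

\smallskip

\noindent
(1) The triples $(\lambda,\mu,(\lambda+\mu)^*)$, where
$V(\lambda^*)=V(\lambda)^*$, span a symmetric face. Its lattice contains
$M_0$.

\smallskip

\noindent
(2) The triples $(\lambda,\lambda^*,0)$ span a symmetric face as well.
If its linear span contains $(\eta,-\eta,0)$, then $\eta^*=-\eta$, so
that $\eta$ is orthogonal to the highest root of each simple factor.
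The lattice of this face does not contain $M_0$, unless $G$ is trivial.

\smallskip

\noindent
(3) Let $G=Spin_5$ and let $\omega$ be the highest weight of $\bC^5$.
The invariants of three isotropic vectors are generated by their scalar
products. This gives a symmetric face whose lattice consists of the
triples $(a\omega,b\omega,c\omega)$ with $a+b+c$ even, although $\omega$
is a root. So the lattice of a face may be subject to congruences which
do not come from the center of $G$.

\subsection{}

We now show that on a symmetric face with a regular direction, neither
equations nor congruences affect $M_0$.

\begin{theorem}\label{face}
Let $\Phi$ be a symmetric face of $\Gamma$ whose linear span contains
a regular element of $(M_0)_\bR$. Then $M_0\subseteq M_\Phi$.
\end{theorem}

\begin{proof}
Let $(\eta_1,\ldots,\eta_k,0)$ be such an element. Let $f$ be the
product of the generators $f_j$ with $a_j\in\Phi$. Its degree is fixed
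by $S_k$, say $c=(\kappa,\ldots,\kappa,\nu)$. A simple coroot orthogonal
to $\kappa$ would be orthogonal to the first $k$ components of every
$a_j\in\Phi$, and hence to all the $\eta_i$. So $\kappa$ is regular.

Let $Q\supseteq B$ be the parabolic subgroup such that $\nu$ defines an
ample line bundle on $G/Q$, and let $\Lambda_Q\subseteq\Lambda$ be its
character group. Put
$$
X:=(G/B)^k\times G/Q,\qquad M_X:=\Lambda^k\times\Lambda_Q.
$$
Then $M_X$ contains $M_\Phi$ and $M_0$. For $x\in M_X$ we view $\cL(x)$
as a line bundle on $X$, with space of invariant sections $R_x$. As
$\cL(c)$ is ample, the open subset $X_f$ where $f\ne 0$ is affine.
Choose $p=(p_1,\ldots,p_{k+1})\in X_f$ whose $G$-orbit is closed in
$X_f$. Its isotropy group $S$ is reductive, and is contained in the
Borel subgroup $G_{p_1}$. So $S$ embeds into the maximal torus quotient
of $G_{p_1}$; in particular, $S$ is diagonalizable. Denote by $\chi(x)$
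the character of $S$ in the fiber $\cL(x)_p$.

The rest of the argument has four steps.

\smallskip

\noindent
{\it Step 1.} The map $\chi$ induces an isomorphism from $M_X/M_\Phi$
onto the character group of $S$.

The characters $\chi(\omega,0,\ldots,0)$ are the restrictions to $S$ of
all the characters of $G_{p_1}$, so $\chi$ is surjective. It vanishes on
$M_\Phi$, since $f_j(p)\neq 0$ whenever $a_j\in\Phi$.

Let $\cI$ be the ideal sheaf of $Gp$ in $X_f$. As $X_f$ is affine and
$G$ is reductive, every invariant section of
$(\cI^e/\cI^{e+1})\otimes\cL(x)$ lifts to an invariant section of
$\cI^e\otimes\cL(x)$ on $X_f$. The lift extends to $X$ after
multiplication by a power of $f$. Let $N$ be the normal space to $Gp$ at
$p$. Taking $e=0$ and $e=1$, we obtain:
\begin{equation}\label{lift}
\begin{array}{c}
\text{if $\chi(x)$ is trivial or is a weight of $S$ in $N$,}\\
\text{then $R_{x+nc}\neq 0$ for all large $n$.}
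\end{array}
\end{equation}

Suppose that $\chi(x)$ is trivial. By (\ref{lift}), both $x+nc$ and
$-x+nc$ are degrees of nonzero elements of $R$, for large $n$. Their sum
lies in the face $\Phi$, and hence so does each of them. It follows that
$x+nc\in M_\Phi$, so that $x\in M_\Phi$.

\smallskip

\noindent
{\it Step 2.} Construction of a Levi subgroup $L\supseteq S$ such that
$p_1,\ldots,p_k$ lie in a single $L$-orbit.

Summing over $S_k$, we may choose an $S_k$-invariant equation $\varphi$
of $\Phi$. By Step 1, there is a one-parameter subgroup $\xi$ of $S$
such that $\langle\chi(x),\xi\rangle=\varphi(x)$ for all $x\in M_X$.
Let $L$ be the centralizer of $\xi$ in $G$. It contains $S$, since $S$
is commutative.

Moving $p$ in its orbit, we may assume that $\xi$ takes values in $T$.
The fixed points of $\xi$ in $G/B$ form finitely many $L$-orbits
$LwB/B$. If $p_i\in Lw_iB/B$, then $\xi$ acts on the fiber of
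$\cL(\omega)$ at $p_i$ with weight $\langle\omega,w_i^{-1}\xi\rangle$.
For $i\le k$ this weight is independent of $i$, because $\varphi$ is
invariant. So $w_1^{-1}\xi=\cdots=w_k^{-1}\xi$. The stabilizer of $\xi$
in $W$ is the Weyl group of $L$, whence $Lp_1=\cdots=Lp_k$.

\smallskip

\noindent
{\it Step 3.} Let $C:=Lp_1\times\cdots\times Lp_{k+1}$. The isotropy
group in $L$ of a general point of $C$ contains an $L$-conjugate of $S$.

The variety $C$ is the component of the fixed point set $X^\xi$ through
$p$. Write $T_pX=\fg p\oplus N$ as an $S$-module, where $\fg$ is the Lie
algebra of $G$. Then $T_pC=\fl p\oplus N^\xi$, where $\fl$ is the Lie
algebra of $L$.

Any weight of $S$ in $N^\xi$ is of the form $\chi(x)$ with
$\varphi(x)=0$. By (\ref{lift}), $x+nc$ is the degree of a nonzero
element of $R$ for large $n$. It is killed by $\varphi$, so it lies in
$M_\Phi$. Thus, $\chi(x)$ is trivial. In other words, $S$ acts trivially
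on $N^\xi$.

The fixed point set $C^S$ is nonsingular, with tangent space $(T_pC)^S$
at $p$. Hence $T_pC=\fl p+T_p(C^S)$. So the action map
$L\times C^S\to C$ is smooth at $(1,p)$, and its image contains a dense
open subset.

\smallskip

\noindent
{\it Step 4.} The isotropy group in $L$ of a general point
$q=(q_1,\ldots,q_{k+1})$ of $C$ is the center $Z(L)$.

The orbit $Lp_1$ is the variety of Borel subgroups of $L$. So $L_{q_1}$
and $L_{q_2}$ are opposite Borel subgroups, which meet in a maximal torus
$T'$. For a torus acting on a variety, the isotropy group of a general
point is the kernel of the action. Therefore the isotropy group of
$(q_1,q_2,q_3)$ is $T'\cap H$, where $H$ is the kernel of the action of
$L$ on the flag variety $Lp_3$. We have $H=Z(L)L_0$, where $L_0$ is the
product of those simple factors of $L$ which act trivially on $Lp_3$.
It remains to show that $L_0$ is trivial.

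If $k\ge 3$, this holds since $Lp_3=Lp_1$. Let $k=2$, so that
$\eta_2=-\eta_1$, and suppose that $L_0$ has a simple factor. Moving $q$
in its $L$-orbit, we may assume that $T'=T$, $q_1=wB$ and $q_2=w_LwB$,
where $w\in W$, and $w_L$ is the longest element of the Weyl group of
$L$ relative to $L_{q_1}$. The highest root $\theta$ of our simple
factor satisfies $w_L\theta=-\theta$. Its coroot $\theta^\vee$ fixes
$q$, and acts on the fiber $\cL(\omega_1,\omega_2,0)_q$ with weight
$\langle\omega_1-\omega_2,w^{-1}\theta^\vee\rangle$.

On the other hand, $q\in X_f$, since $C\cap X_f$ is open in $C$ and
contains $p$. So $\theta^\vee$ acts with weight zero on $\cL(a_j)_q$
whenever $a_j\in\Phi$. By linearity, it follows that
$\langle 2\eta_1,w^{-1}\theta^\vee\rangle=0$. This contradicts the
regularity of $(\eta_1,\eta_2,0)$.

\smallskip

By Steps 3 and 4, the group $S$ is central in $L$. So it acts by one and
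the same character on all fibers of $\cL(\omega)$ over $Lp_1$. By Step
2, it follows that $\chi$ is trivial on $M_0$. Now Step 1 gives
$M_0\subseteq M_\Phi$.
\end{proof}

\section{Embeddings of tensor products}

\subsection{}

Recall that a square matrix is doubly stochastic if its entries are
non-negative and all its rows and columns have sum $1$. By Birkhoff's
theorem, these matrices are the convex combinations of permutation
matrices. Here is the general form of our result.

\begin{theorem}\label{gen}
For any $k\ge 2$ and $\varepsilon>0$, there exist $N$ and $\delta>0$
with the following property. Let $\lambda_1,\ldots,\lambda_k$ and
$\lambda'_1,\ldots,\lambda'_k$ be dominant weights with the same sum
$\sigma$, where $|\sigma|\ge N$. Assume that:

\noindent
(i) For every root $\alpha$, there exist $i,j$ such that
$\langle\lambda_i-\lambda_j,\alpha^\vee\rangle\ge\varepsilon|\sigma|$.

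\noindent
(ii) There is a doubly stochastic matrix $(d_{ij})$, with all entries at
least $\varepsilon$, such that
$|\lambda'_i-\sum_j d_{ij}\lambda_j|\le\delta|\sigma|$ for all $i$.

\noindent
Then $V(\lambda_1)\otimes\cdots\otimes V(\lambda_k)$ is isomorphic to a
submodule of $V(\lambda'_1)\otimes\cdots\otimes V(\lambda'_k)$.
\end{theorem}

\begin{proof}
Otherwise, there is a counterexample with $N=n$ and $\delta=1/n$ for
every positive integer $n$. Since $G$-modules are semisimple, it yields
a dominant weight $\nu$ such that the elements
$$
x_n:=(\lambda_1,\ldots,\lambda_k,\nu),\qquad
x'_n:=(\lambda'_1,\ldots,\lambda'_k,\nu)
$$
satisfy $h(x_n)>h(x'_n)$. Note that $x_n\in\Gamma$ and
$x_n-x'_n\in M_0$. Put $\ell_n:=|\sigma|$. Then $|\lambda_i|\le\ell_n$
as the $\lambda_i$ are dominant, and $|\nu|\le\ell_n$ as $-\nu$ is a
weight of the tensor product.

Passing to a subsequence, we may assume that the matrices converge, and
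that $x_n\sim\ell_n b$ and $x'_n\sim\ell_n b'$. Then $b\in\Gamma$. Let
$P\subset\Gamma$ be the convex hull of the $S_k$-orbit of $b$, and let
$c$ be the barycenter of this orbit. By (i), $b-c$ is a regular element
of $(M_0)_\bR$. The limit matrix has positive entries, so it is a convex
combination of all the permutation matrices with positive coefficients.
By (ii), it follows that $b'$ lies in the relative interior $P^\circ$.
Thus, $b'\in c+t_0(P-c)$ for some $t_0\in[0,1)$.

Let $\Phi$ be the face of $\Gamma$ such that $c\in\Phi^\circ$. It is
symmetric and contains $P$, and $P^\circ\subseteq\Phi^\circ$. By Theorem
\ref{face}, we have $M_0\subseteq M_\Phi$. The function $v=v_\Phi$ is
log-concave and invariant under $S_k$. So, if we put
$$
u(t):=v(c+t(b-c))\qquad(0\le t<1),
$$
then
\begin{equation}\label{sand}
u(t)\le v\le v(c)\quad\text{on the polytope }c+t(P-c).
\end{equation}
Indeed, the vertices of this polytope form an orbit, and each orbit in it
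has barycenter $c$. In particular, $u$ is log-concave and
non-increasing. We distinguish two cases.

\smallskip

\noindent
{\it Case 1: $u$ is not constant.} Then $u$ is strictly decreasing near
$1$, so that $\lim_{t\to 1}u(t)<u(t_0)\le v(b')$. Choose $t\in(0,1)$
such that $t^{-d}u(t)<v(b')$, and put $s:=t^{-1}-1$. Then
$b+sc\in\Phi^\circ$ and
$$
v(b+sc)=t^{-d}u(t)<v(b').
$$
Since $sc\in\Phi$, there are monomials in the generators of $R_\Phi$
whose degrees $e_n$ satisfy $e_n\sim\ell_n sc$. Multiplication by these
monomials shows that $h(x_n)\le h(x_n+e_n)$. Moreover,
$x_n+e_n-x'_n\in M_\Phi$. So $h(x_n+e_n)\le h(x'_n)$ for large $n$, by
Lemma \ref{comp}. This is a contradiction.

\smallskip

\noindent
{\it Case 2: $u$ is constant.} Then $v$ is constant on $P^\circ$, by
(\ref{sand}). Apply Proposition \ref{flat} to an open segment in
$P^\circ$ containing $c$ and $b'$, and to an open segment in $P^\circ$
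through $c$ with direction $b-c$. We find that $\Psi(b')=\Psi(c)$, and
that the linear span of this face contains $b-c$. Further, $\Psi(c)$ is
symmetric, because $S_k$ fixes $c$ and permutes the generators. A second
application of Theorem \ref{face} gives $M_0\subseteq M_{\Psi(b')}$. So
$h(x_n)\le h(x'_n)$ for large $n$, by Lemma \ref{fix} (iii). This is
again a contradiction.
\end{proof}

Theorem \ref{main} follows by taking $k=2$, $\lambda'_1=\lambda'_2=\kappa$
and $d_{ij}=1/2$, and replacing $\varepsilon$ with
$\min(\varepsilon,1)/2$.

\subsection{}

We record the two consequences announced in the Introduction.

\begin{corollary}\label{dens}
Consider the pairs of dominant weights $(\lambda,\mu)$ such that
$\lambda+\mu\in 2\Lambda$.

\noindent
(i) Among those pairs for which $|\lambda+\mu|\le r$, the proportion
satisfying {\rm (\ref{ok})} tends to $1$ as $r\to\infty$.

\noindent
(ii) If $\lambda-\mu$ is regular, then $(n\lambda,n\mu)$ satisfies
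{\rm (\ref{ok})} for all large integers $n$.
\end{corollary}

\begin{proof}
Let $l$ be the rank of $G$. The number of pairs in (i) is asymptotic to
a positive multiple of $r^{2l}$. Fix $\varepsilon>0$. By Theorem
\ref{main}, all but a bounded number of the exceptions satisfy
$|\langle\lambda-\mu,\alpha^\vee\rangle|\le\varepsilon r$ for some root
$\alpha$. There are at most $K(\varepsilon r+1)r^{2l-1}$ such pairs,
where $K$ is independent of $\varepsilon$ and of $r\ge 1$. Letting
$r\to\infty$ and then $\varepsilon\to 0$ yields (i). Assertion (ii) is
immediate from Theorem \ref{main}.
\end{proof}

\subsection{}

We end with three remarks on the scope of Theorem \ref{gen}.

\smallskip

\noindent
(i) The theorem carries over to connected reductive groups, the
hypotheses being imposed on the restrictions of the weights to the
derived subgroup. Indeed, if the two families of weights have the same
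sum, then the center acts by the same character on both tensor products.
Also, for $k\ge 3$ it suffices to assume condition (i) of the theorem for
the simple roots, since the other roots only occur in the case $k=2$ of
Step 4.

\smallskip

\noindent
(ii) The argument is by compactness, and gives no value for $N$ or
$\delta$. It does not apply when some
$\langle\lambda-\mu,\alpha^\vee\rangle$ is small compared with
$|\lambda+\mu|$; in particular, it does not apply when $\lambda-\mu$ stays
bounded. Example (2) in 2.1 shows that Theorem \ref{face} fails without
a regularity assumption. We know of no pair of weights for which
(\ref{ok}) fails.

\smallskip

\noindent
(iii) For $k=2$, the theorem covers the weights $\lambda'$ in a
neighborhood of any compact part of the open segment from $\lambda$ to
$\mu$, the width of this neighborhood being proportional to
$|\lambda+\mu|$. The conjecture of \cite{CFS14} allows $\lambda'$ to
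range over a parallelepiped having that segment as a diagonal. To reach
the whole interior of this parallelepiped by our method, one would need
the corresponding inequalities for the functions $v_\Phi$. These do not
follow from log-concavity and symmetry alone, and we have not proved
them.

\end{document}
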